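\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The threshold in non-monotone vanishing discount problems]
{The Sharp Threshold for Selection in Non-Monotone Vanishing Discount Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the maximal solution of
\[
\lambda a(x)u+H(x,Du)=c_0+\lambda V(x)
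\]
on a closed manifold exists and converges as $\lambda\to0^+$. Here $H$ is convex
and superlinear, and $a$ is any continuous function with positive average for at
least one Mather measure. The answer depends on an explicit number $\Theta$. If
$\Theta>0$, the maximal solutions exist and converge, with no assumption on the
Aubry set or on the Mather quotient. If $\Theta<0$, there is no bounded family of
subsolutions. At $\Theta=0$ we identify the only two possible obstructions to
convergence, which extends a theorem of Ni, Yan and Zavidovique. Both obstructions
occur. In particular, their theorem becomes false if its hypothesis on the Mather
quotient is removed, even for Tonelli Hamiltonians of class $C^k$ with $k$
arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, let $H\in C(T^*M)$ be convex
and superlinear in the momentum, and let $c_0$ be its critical value. Given
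$a,V\in C(M)$, we ask whether the maximal viscosity solution $u_\lambda$ of
\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda a(x)u(x)+H\big(x,Du(x)\big)=c_0+\lambda V(x)\quad\text{in }M
\end{equation}
exists and converges, as $\lambda\to0^+$, to a solution of
\begin{equation}\label{E0}\tag{HJ$_0$}
H\big(x,Du(x)\big)=c_0\quad\text{in }M.
\end{equation}
The coefficient $a$ may change sign, so \eqref{E} has no comparison principle.

Our starting point is a theorem of Ni, Yan and Zavidovique
\cite[Theorem 1.1]{NYZ}. For $V=0$, they prove that $u_\lambda$ converges under
three hypotheses.
\begin{itemize}
\item[(A)] The projected Aubry set $\mathcal A$ splits into two nonempty sets
$\mathcal A_1,\mathcal A_2$ at positive distance, $a>0$ on $\mathcal A_1$, and
$\int a\,d\nu<0$ for every projected Mather measure $\nu$ carried by $\mathcal A_2$.
\item[(S)] For all small $\lambda$, \eqref{E} has a strict subsolution, and these
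subsolutions have a common lower bound.
\item[($\diamond$)] The Mather quotient has vanishing one-dimensional Hausdorff measure.
\end{itemize}
They also treat constant $V$, and observe that (S) holds when the constant is large.

We show that the hypotheses (A) and ($\diamond$) only matter on a borderline. In
the family of potentials $V+A$, $A\in\R$, there is at most one exceptional value
of $A$. Above it, existence and convergence hold unconditionally. Below it, there
is no bounded family of solutions. At the exceptional value convergence can fail,
and we describe how.

\subsection*{History of the problem}

The discounted approximation goes back to \cite{LPV}. For $a\equiv1$ and $V=0$,
convergence of the whole family was proved by Davini, Fathi, Iturriaga and
Zavidovique \cite{DFIZ}. Nonnegative coefficients that may vanish were treated in
\cite{Z,CFZZ}, and Chen \cite{Ch} showed that a potential term of order $\lambda$
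can select any critical solution. Sign-changing coefficients appear in \cite{Ni}
and \cite{DNYZ}. The latter work assumes that $a$ has positive average for
\emph{every} Mather measure. Negative averages are allowed in \cite{NYZ}; see also
the earlier preprint \cite{NYZ0}. For fixed $\lambda$, solvability and stability
with a sign-changing coefficient are studied in \cite{JYZ} and the references
there.

Very recently, Ni and Zavidovique \cite{NZ} proved convergence for a class of
nonlinear increasing discounts by truncating calibrated curves. They point out
that their argument does not remove ($\diamond$) from the theorem of \cite{NYZ}.

\subsection*{Motivation of this paper}

The natural statement to hope for is that bounded maximal solutions always
converge, or at least that they do so under (A) and (S) alone. We prove the first
statement off the threshold, and disprove both on it.

The proofs use neither calibrated curves nor large-time behavior. A critical
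subsolution that satisfies the constraints given by the Mather measures
\emph{strictly} can be corrected by $O(\lambda)$ into a subsolution of \eqref{E},
and this bounds $u_\lambda$ from below. The correction rests on the classical
relation between Mather measures and the first variation of the critical value,
which is used in a related context in \cite{NY}. At the threshold we localize the
correction to a superlevel set of the difference of two critical solutions. The
idea of looking at these level sets comes from \cite{NYZ,NZ}, where it is credited
to unpublished work of Fathi and Iturriaga. Our main counterexample starts from
Whitney's function \cite{Wh2}, as do Mather's examples of large quotients
\cite{Ma}.

\subsection*{Statement of the main results}

We assume throughout that $H$ is continuous and that
\begin{itemize}
\item[(H1)] $p\mapsto H(x,p)$ is convex for every $x\in M$;
\item[(H2)] $H(x,p)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
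\end{itemize}
Let $\HH$ be the set of subsolutions of \eqref{E0}, $h^\infty$ the Peierls
barrier, $\MM$ the set of projected Mather measures, and $\EE$ the set of extreme
points of $\MM$. For $\mu\in\MM$ and $w\in C(M)$, put
\[
\bar a(\mu):=\int_M a\,d\mu,\qquad I(w,\mu):=\int_M(V-aw)\,d\mu .
\]
We split $\EE$ into $\EE^+$, $\EE^0$ and $\EE^-$ according to the sign of
$\bar a$. Our only standing hypothesis on $a$ is
\begin{itemize}
\item[(P)] $\bar a(\mu)>0$ for at least one $\mu\in\MM$; equivalently,
$\EE^+\neq\emptyset$.
\end{itemize}
Define
\[
\Theta:=\sup_{w\in\HH}\,\min_{\mu\in\MM}I(w,\mu)\in(-\infty,+\infty],
\qquad
\mathcal S:=\Big\{w\in\HH\ \Big|\ \min_{\mu\in\MM}I(w,\mu)\geqslant0\Big\},
\]
and
\begin{equation}\label{u0}
u_0(x):=\inf_{\mu\in\EE^+}
\frac{\int_M\big(a(y)h^\infty(y,x)+V(y)\big)\,d\mu(y)}{\int_M a\,d\mu}.
\end{equation}
For each $\mu\in\EE$, fix a point $x_\mu\in\supp\mu$ and set
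$\beta(\mu):=I\big(h^\infty(x_\mu,\cdot),\mu\big)$.

\begin{thm}\label{thm1}
Assume \emph{(H1)}, \emph{(H2)} and \emph{(P)}.
\begin{itemize}
\item[(i)] If $\Theta>0$, then \eqref{E} has a maximal solution $u_\lambda$ for
all small $\lambda>0$, and $u_\lambda\to u_0$ uniformly as $\lambda\to0^+$. The
limit $u_0$ is the largest element of $\mathcal S$.
\item[(ii)] If $\Theta<0$, then any subsolutions of \eqref{E} tend uniformly to
$-\infty$ as $\lambda\to0^+$. If moreover $\EE^-\ne\emptyset$, there is no
subsolution for small $\lambda$.
\item[(iii)] If $\EE^-\neq\emptyset$, then $\Theta$ is the smaller of
$\inf_{\EE^0}\beta$ (which is $+\infty$ if $\EE^0=\emptyset$) and
\[
\inf_{\mu\in\EE^+,\ \nu\in\EE^-}
\frac{|\bar a(\nu)|\beta(\mu)+\bar a(\mu)\beta(\nu)
+\bar a(\mu)|\bar a(\nu)|\,h^\infty(x_\mu,x_\nu)}{\bar a(\mu)+|\bar a(\nu)|}.
\]
\end{itemize}
\end{thm}

Adding a constant $A$ to $V$ adds $A$ to $\Theta$. This gives the following
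consequence for the shifted problem of \cite[Remark 1]{NYZ}.

\begin{cor}\label{cor1}
Assume \emph{(H1)}, \emph{(H2)} and \emph{(P)}, and let $-A_*$ be the value of
$\Theta$ for $V=0$. For $V\equiv A>A_*$, the maximal solutions of \eqref{E} exist
for small $\lambda$ and converge uniformly to \eqref{u0}. For $V\equiv A<A_*$, no
sequence of solutions with $\lambda\to0^+$ is bounded.
\end{cor}

\begin{rem}
The condition $\Theta>0$ is a quantitative form of (S). It holds if and only if,
for some $\kappa>0$ and along some sequence $\lambda\to0^+$, there are functions
$v_\lambda$ with a common lower bound such that
\[
\lambda av_\lambda+H(x,Dv_\lambda)\leqslant c_0+\lambda(V-\kappa).
\]
Indeed, such functions are built in the proof of (i), and the converse is (ii)
applied to $V-\kappa$. The subsolutions exhibited in Remark 1 and in Examples 1
and 2 of \cite{NYZ} are all of this kind.

Hypothesis (P) cannot be dropped. If it fails and $\Theta>0$, the proof of (i)
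applies to $w+C$ for a suitable $w\in\HH$ and every $C>0$, so the supremum of the
subsolutions tends to $+\infty$.
\end{rem}

The next theorem deals with the threshold $\Theta=0$. For $\mu\in\EE^0$ we shall
see that $I(w,\mu)=\beta(\mu)$ for every $w\in\HH$. Consider the conditions
\begin{itemize}
\item[(N)] $\beta(\mu)\neq0$ for every $\mu\in\EE^0$;
\item[(D)] for any two solutions $u,v$ of \eqref{E0}, the image of
$\bigcup_{\nu\in\EE^-}\supp\nu$ under $u-v$ has empty interior.
\end{itemize}
Condition (D) is a localized version of the Mather disconnectedness condition of
Fathi, Figalli and Rifford \cite{FFR}.

\begin{thm}\label{thm2}
Assume \emph{(H1)}, \emph{(H2)} and \emph{(P)}. Suppose that \eqref{E} has a
subsolution, not necessarily strict, for each $\lambda$ in a set
$\Lambda\subset(0,1)$ accumulating at $0$. If $\EE^-=\emptyset$, suppose also that
these subsolutions have a common lower bound. Then the maximal solutions
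$u_\lambda$ exist for small $\lambda\in\Lambda$, and are uniformly bounded and
equi-Lipschitz.

Let $u_*$ be a limit point of $u_\lambda$ as $\lambda\to0^+$. Then
$u_*\leqslant u_0$, and for every $r$ with $0<r<\max(u_0-u_*)$ there is
$\mu\in\EE$ such that $I(u_*,\mu)=0$ and one of the following holds:
\begin{itemize}
\item[(a)] $\bar a(\mu)=0$ and $u_0-u_*\geqslant r$ on $\supp\mu$;
\item[(b)] $\bar a(\mu)<0$ and $u_0-u_*=r$ on $\supp\mu$.
\end{itemize}
In particular, under \emph{(N)} and \emph{(D)}, $u_\lambda\to u_0$ uniformly as
$\lambda\to0^+$ in $\Lambda$.
\end{thm}

\begin{rem}
Theorem \ref{thm2} contains \cite[Theorem 1.1]{NYZ}. Under (A), each element of
$\EE$ is carried by $\mathcal A_1$ or by $\mathcal A_2$, and $\mathcal A_1$
carries a Mather measure; see \cite[Section 1 and Lemma 3.11]{NYZ}. Hence (P)
holds and $\EE^0=\emptyset$, which gives (N). The difference of two critical
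solutions is Lipschitz on the Mather quotient, so ($\diamond$) implies (D).
Finally, the infimum in \eqref{u0} equals the infimum over all Mather measures
carried by $\mathcal A_1$, because a ratio of continuous affine functions with
positive denominator attains its minimum at an extreme point.
\end{rem}

Neither (N) nor (D) can be omitted.

\begin{thm}\label{thm3}
Let $V=0$.
\begin{itemize}
\item[(i)] For every $k\geqslant2$, there are a torus $M$, a Tonelli Hamiltonian
$H$ of class $C^k$ and $a\in C^\infty(M)$ such that \emph{(A)} and \emph{(S)}
hold, but $u_\lambda$ does not converge as $\lambda\to0^+$.
\item[(ii)] On $\T^2$ there are a $C^\infty$ Tonelli Hamiltonian and
$a\in C^\infty(\T^2)$ such that \emph{($\diamond$)} and \emph{(S)} hold, and
\emph{(A)} holds with $\int a\,d\nu=0$ in place of $\int a\,d\nu<0$, but
$u_\lambda$ does not converge as $\lambda\to0^+$.
\end{itemize}
\end{thm}

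There is also a $C^\infty$ example of type (i) on $\T^3$ that satisfies (H1) and
(H2) but is not strictly convex; see Remark \ref{flat}. We do not decide whether
one exists with a $C^\infty$ Tonelli Hamiltonian. By Theorem \ref{thm2}, it would
have to violate the Mather disconnectedness condition.

\section{Preliminaries}\label{pre}

The facts below are standard; see \cite{FS,DFIZ,Z}. Solutions and subsolutions
are continuous and are meant in the viscosity sense. A subsolution is strict if
it remains one after $c_0$ is slightly decreased.

\subsection*{Viscosity solutions}

\begin{prop}\label{visc}
Let $f\in C(M)$. A function $u$ is a subsolution of $H(x,Du)=f$ if and only if it
is Lipschitz and $H(x,Du)\leqslant f$ almost everywhere. In that case, for every
$\eps>0$ there is $u^\eps\in C^\infty(M)$ with
$\|u^\eps-u\|_\infty\leqslant\eps$ and $H(x,Du^\eps)\leqslant f+\eps$ everywhere.
\end{prop}

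This applies to subsolutions of \eqref{E}, with $f=c_0+\lambda(V-au)$. We also use
the stability of solutions under uniform limits, and Perron's method \cite{Ish} in
the following form. If the supremum of all subsolutions of \eqref{E} is finite
and continuous, then it is a solution. The usual proof, by adding a small bump,
needs no monotonicity in $u$.

\subsection*{Aubry--Mather theory}

Let $L(x,v)=\sup_p\big(\langle p,v\rangle-H(x,p)\big)$. A probability measure
$\tilde\mu$ on $TM$ is closed if $\int\|v\|_x\,d\tilde\mu<\infty$ and
$\int\langle D\varphi,v\rangle\,d\tilde\mu=0$ for all $\varphi\in C^1(M)$. One has
\begin{equation}\label{min}
\min_{\tilde\mu\ \text{closed}}\int_{TM}L\,d\tilde\mu=-c_0.
\end{equation}
The minimizers are the Mather measures. Their projections on $M$ form the
nonempty, convex and weakly compact set $\MM$. We shall often use Bauer's
principle: a continuous affine function on a nonempty compact convex set attains
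its minimum at an extreme point.

Let $h_t(x,y)$ be the least action of $L+c_0$ among curves joining $x$ to $y$ in
time $t$. Then $h^\infty=\liminf_{t\to\infty}h_t$ and
$\mathcal A=\{x\mid h^\infty(x,x)=0\}$. The Mather quotient is the metric space
obtained from $\mathcal A$ and the pseudo-distance $h^\infty(x,y)+h^\infty(y,x)$.

\begin{prop}\label{wkam}
\begin{itemize}
\item[(i)] The set $\HH$ is convex and equi-Lipschitz, and
$w(y)-w(x)\leqslant h^\infty(x,y)$ for $w\in\HH$.
\item[(ii)] For each $x$, the function $h^\infty(x,\cdot)$ solves \eqref{E0} and
$-h^\infty(\cdot,x)\in\HH$.
\item[(iii)] If the infimum of a family of solutions of \eqref{E0} is finite at
one point, then it is a solution.
\item[(iv)] Every $\mu\in\MM$ is supported in $\mathcal A$. If
$w\in\HH\cap C^1(M)$, then $H(x,Dw(x))=c_0$ on $\mathcal A$.
\end{itemize}
\end{prop}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

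We begin with two lemmas that are nearly converse to each other.

\begin{lem}\label{test}
Let $f\in C(M)$. If some Lipschitz function $z$ satisfies
$H(x,Dz)\leqslant c_0+f$ a.e., then $\int f\,d\mu\geqslant0$ for all $\mu\in\MM$.
\end{lem}

\begin{proof}
Let $\tilde\mu$ be a Mather measure with projection $\mu$, and take $z^\eps$ from
Proposition \ref{visc}. By Fenchel's inequality and \eqref{min},
\[
0=\int\langle Dz^\eps,v\rangle\,d\tilde\mu
\leqslant\int(L+c_0+f+\eps)\,d\tilde\mu=\int f\,d\mu+\eps.\qedhere
\]
\end{proof}

\begin{lem}\label{corr}
Let $w\in\HH$, and let $f\in C(M)$ satisfy $\int f\,d\mu>0$ for all $\mu\in\MM$.
Then there are $\kappa,\tau,C>0$ and Lipschitz functions $w_\lambda$,
$0<\lambda\leqslant\tau$, such that
\[
\|w_\lambda-w\|_\infty\leqslant C\lambda,\qquad
H(x,Dw_\lambda)\leqslant c_0+\lambda(f-\kappa)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Fix $\kappa$ with $0<\kappa<\min_{\MM}\int f\,d\mu$. We claim that for some
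$\tau>0$ the critical value of $H-\tau(f-\kappa)$ is at most $c_0$. Otherwise,
\eqref{min} applied to these Hamiltonians gives $\tau_n\to0^+$ and closed measures
$\tilde\nu_n$ with
\[
\int(L+c_0)\,d\tilde\nu_n+\tau_n\int(f-\kappa)\,d\tilde\nu_n<0 .
\]
The first integral is nonnegative. Hence it tends to $0$, and
$\int f\,d\tilde\nu_n<\kappa$. Since $L$ is superlinear, the $\tilde\nu_n$ are
tight and $\|v\|_x$ is uniformly integrable with respect to them. A weak limit
point $\tilde\nu$ is therefore closed, and $\int L\,d\tilde\nu\leqslant-c_0$ by
lower semicontinuity. So $\tilde\nu$ is a Mather measure with
$\int f\,d\tilde\nu\leqslant\kappa$, a contradiction.

The claim gives a Lipschitz function $z$ with
$H(x,Dz)\leqslant c_0+\tau(f-\kappa)$ a.e. By (H1), the functions
$w_\lambda:=(1-\lambda/\tau)w+(\lambda/\tau)z$ have the required properties.
\end{proof}

The next statement is due to Ni, Yan and Zavidovique \cite[Lemma 3.12]{NYZ}. We
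include a different proof.

\begin{lem}\label{const}
If $\mu\in\EE$ and $w_1,w_2\in\HH$, then $w_1-w_2$ is constant on $\supp\mu$.
\end{lem}

\begin{proof}
Suppose that $d:=w_1-w_2$ is not constant on $\supp\mu$. Choose $r$ with
$\mu(d=r)=0$ and $0<\mu(d>r)<1$. It suffices to show that the normalized
restriction $\mu'$ of $\mu$ to $\{d>r\}$ lies in $\MM$. By symmetry the same is
then true for $\{d<r\}$, and $\mu$ is not extreme.

If $\mu'\notin\MM$, the Hahn--Banach theorem gives $f\in C(M)$ with
$\int f\,d\mu'<0<\min_{\nu\in\MM}\int f\,d\nu$. Let $w_\lambda$ be given by Lemma
\ref{corr} for $w_1$ and $f$. Take a continuous $\vartheta:M\to[0,1]$ equal to $1$
on $\{|d-r|\leqslant\eps\}$ and to $0$ on $\{|d-r|\geqslant2\eps\}$, and define the
continuous function
\[
f_\eps:=\vartheta\|f\|_\infty+(1-\vartheta)f\,\mathbf 1_{\{d>r\}}.
\]
For small $\lambda$, we have $f_\eps\geqslant f$ where $w_\lambda>w_2+r$, and
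$f_\eps\geqslant0$ elsewhere. So $z:=\max(w_\lambda,w_2+r)$ satisfies
$H(x,Dz)\leqslant c_0+\lambda f_\eps$ a.e., and $\int f_\eps\,d\mu\geqslant0$ by
Lemma \ref{test}. Letting $\eps\to0$ gives $\int f\,d\mu'\geqslant0$, a
contradiction.
\end{proof}

Let $\mu\in\EE$ and $w\in\HH$. Since $x_\mu\in\mathcal A$, Lemma \ref{const} gives
$w=w(x_\mu)+h^\infty(x_\mu,\cdot)$ on $\supp\mu$. Therefore
\begin{equation}\label{point}
I(w,\mu)=\beta(\mu)-\bar a(\mu)\,w(x_\mu).
\end{equation}
Taking $w=-h^\infty(\cdot,x)$, we can rewrite \eqref{u0} as
\begin{equation}\label{u0b}
u_0=\inf_{\mu\in\EE^+}
\Big(\frac{\beta(\mu)}{\bar a(\mu)}+h^\infty(x_\mu,\cdot)\Big).
\end{equation}
By Bauer's principle, $w\in\HH$ belongs to $\mathcal S$ if and only if
\eqref{point} is nonnegative for all $\mu\in\EE$. From now on we assume (P).

\begin{lem}\label{largest}
If $\mathcal S\neq\emptyset$, then $u_0$ solves \eqref{E0} and is the largest
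element of $\mathcal S$.
\end{lem}

\begin{proof}
Let $w\in\mathcal S$. For $\mu\in\EE^+$, \eqref{point} gives
$w(x_\mu)\leqslant\beta(\mu)/\bar a(\mu)$. So $w\leqslant u_0$ by Proposition
\ref{wkam}(i) and \eqref{u0b}. Thus $u_0$ is finite, and it is a solution by
Proposition \ref{wkam}(ii),(iii). For $\mu\in\EE^+$ we have
$u_0(x_\mu)\leqslant\beta(\mu)/\bar a(\mu)$, that is, $I(u_0,\mu)\geqslant0$. For
the other $\mu\in\EE$, \eqref{point} and $u_0\geqslant w$ give
$I(u_0,\mu)\geqslant I(w,\mu)\geqslant0$.
\end{proof}

\begin{lem}\label{bounds}
There are $\lambda_0,K>0$ such that, for $0<\lambda<\lambda_0$, every subsolution
$u$ of \eqref{E} satisfies
\[
\max u\leqslant K,\qquad \Lip(u)\leqslant K(1+\lambda|\max u|),
\]
and also $\max u\geqslant-K$ if $\EE^-\neq\emptyset$. Moreover:
\begin{itemize}
\item[(i)] if $\lambda<\lambda_0$ and \eqref{E} has a subsolution, then the
supremum $u_\lambda$ of all its subsolutions is a solution;
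\item[(ii)] if $\lambda_n\to0^+$ and $\max u_{\lambda_n}$ is bounded below, then
$(u_{\lambda_n})$ is bounded and equi-Lipschitz, and its limit points are
solutions of \eqref{E0} that belong to $\mathcal S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m:=\max u$ and $\lambda\leqslant1$. By (H2),
\[
\Lip(u)\leqslant C_1(1+\lambda\|u\|_\infty)
\leqslant C_1\big(1+\lambda|m|+\lambda\diam(M)\Lip(u)\big),
\]
so $\Lip(u)\leqslant2C_1(1+\lambda|m|)$ for small $\lambda$. Lemma \ref{test} with
$f=\lambda(V-au)$ gives
\begin{equation}\label{Ipos}
I(u,\mu)\geqslant0\quad\text{for all }\mu\in\MM.
\end{equation}
Hence
\[
\bar a(\mu)\,m\leqslant\|V\|_\infty+\|a\|_\infty\diam(M)\Lip(u)
\leqslant C_2(1+\lambda|m|).
\]
For small $\lambda$, one fixed $\mu\in\EE^+$ bounds $m$ from above, and one fixed
$\mu\in\EE^-$, if there is any, bounds $m$ from below.

The maximum of two subsolutions is a subsolution. So $u_\lambda$ is the supremum
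of the subsolutions lying above a given one, and these form a bounded
equi-Lipschitz family. Perron's method gives (i). Assertion (ii) follows from the
bounds, stability and \eqref{Ipos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Choose $\bar w\in\HH$ with $\min_{\MM}I(\bar w,\cdot)>0$. Then
$\mathcal S\neq\emptyset$ and Lemma \ref{largest} applies. For $0<\eps<1$, the
function $w:=(1-\eps)u_0+\eps\bar w$ belongs to $\HH$, and $I(w,\cdot)>0$ on
$\MM$. Lemma \ref{corr} with $f=V-aw$ gives functions $w_\lambda=w+O(\lambda)$
such that, for small $\lambda$,
\[
\lambda aw_\lambda+H(x,Dw_\lambda)
\leqslant c_0+\lambda\big(V-\kappa+C\|a\|_\infty\lambda\big)
\leqslant c_0+\lambda\Big(V-\frac\kappa2\Big).
\]
By Lemma \ref{bounds}, $u_\lambda$ exists and $u_\lambda\geqslant w_\lambda$. The
family $(u_\lambda)$ is relatively compact, and every limit point $u_*$ lies in
$\mathcal S$. Thus
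\[
(1-\eps)u_0+\eps\bar w\leqslant u_*\leqslant u_0 .
\]
As $\eps$ is arbitrary, $u_*=u_0$.

(ii) If there were subsolutions with maxima bounded below along some sequence
$\lambda_n\to0^+$, Lemma \ref{bounds} would give $\mathcal S\neq\emptyset$, hence
$\Theta\geqslant0$. When $\EE^-\neq\emptyset$, that lower bound is automatic.

(iii) We claim that $\mathcal S\neq\emptyset$ if and only if $\beta\geqslant0$ on
$\EE^0$ and
\begin{equation}\label{pair}
\frac{\beta(\nu)}{\bar a(\nu)}\leqslant
\frac{\beta(\mu)}{\bar a(\mu)}+h^\infty(x_\mu,x_\nu)
\quad\text{for all }\mu\in\EE^+,\ \nu\in\EE^-.
\end{equation}
Indeed, \eqref{pair} says that $u_0(x_\nu)\geqslant\beta(\nu)/\bar a(\nu)$ for
$\nu\in\EE^-$. The conditions are necessary by Lemma \ref{largest} and
\eqref{point}. If they hold, then $u_0$ is finite because $\EE^-\neq\emptyset$,
and $u_0\in\mathcal S$ by \eqref{point}.

Now $\Theta$ is the supremum of the numbers $t$ for which $\mathcal S$ is nonempty
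when $V$ is replaced by $V-t$. This replaces $\beta$ by $\beta-t$, and solving the
conditions of the claim for $t$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Existence and compactness follow from Lemma \ref{bounds}. Let
$u_n:=u_{\lambda_n}\to u_*$. By Lemmas \ref{largest} and \ref{bounds}, $u_*$ and
$u_0$ are solutions of \eqref{E0} in $\mathcal S$, and $d:=u_0-u_*\geqslant0$. Fix
$r\in(0,\max d)$, and suppose that no $\mu\in\EE$ with $I(u_*,\mu)=0$ satisfies
(a) or (b). Put $w:=u_0-r$.

\medskip
{\bf Step 1.} \emph{We have $I(w,\cdot)>0$ on
$\mathfrak F:=\{\mu\in\MM\mid\int(r-d)_+\,d\mu=0\}$.}

The set $\mathfrak F$ is a closed face of $\MM$, possibly empty. By Bauer's
principle it is enough to consider $\mu\in\mathfrak F\cap\EE$. By Lemma
\ref{const}, $d$ equals a constant $d_\mu\geqslant r$ on $\supp\mu$. Therefore
\[
I(w,\mu)=\Big(1-\frac r{d_\mu}\Big)I(u_0,\mu)+\frac r{d_\mu}\,I(u_*,\mu),
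\]
and both terms are nonnegative. Suppose that they both vanish. Then
$I(u_*,\mu)=0$ and $0\leqslant I(u_0,\mu)=-d_\mu\bar a(\mu)$. So either
$\bar a(\mu)=0$, or $\bar a(\mu)<0$ and $d_\mu=r$. These are the excluded cases
(a) and (b).

\medskip
{\bf Step 2.} \emph{We improve $u_n$.}

On the compact set $\{\mu\in\MM\mid I(w,\mu)\leqslant0\}$, the integral
$\int(r-d)_+\,d\mu$ is bounded below by a positive constant. Hence, for large $K$,
the function
\[
f:=V-aw+K(r-d)_+
\]
has positive integral for every $\mu\in\MM$. Let $w_n:=w_{\lambda_n}$ be given by
Lemma \ref{corr} for $w$ and $f$. On the open set $\{w_n>u_n\}$ we have
$r-d\leqslant\eps_n:=C\lambda_n+\|u_n-u_*\|_\infty$. Almost everywhere on this set,
for large $n$,
\[
\lambda_naw_n+H(x,Dw_n)\leqslant
c_0+\lambda_n\big(V+C\|a\|_\infty\lambda_n+K\eps_n-\kappa\big)
\leqslant c_0+\lambda_nV .
\]
By Proposition \ref{visc}, $\max(u_n,w_n)$ is a subsolution of
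$(\mathrm E_{\lambda_n})$. Since $u_n$ is the largest subsolution,
$w_n\leqslant u_n$. In the limit $d\leqslant r$ on $M$, contrary to the choice of
$r$.

\medskip
Finally, assume (N) and (D). By \eqref{point}, (N) excludes (a). If
$u_*\neq u_0$, then (b) holds for every $r\in(0,\max d)$, which contradicts (D).
\end{proof}

\section{Examples}

Example 1 computes a threshold. Examples 2 and 3 prove Theorem \ref{thm3}.

\subsection{Example 1}

We complete the analysis of \cite[Section 4.3]{NYZ}. On $\R/\mathbb Z$, let
\[
H(x,p)=\big(p-\sin2\pi x\big)^2-\eta^2\sin^42\pi x,\qquad
a(x)=-\cos2\pi x,\qquad V\equiv A,
\]
with $0<\eta<1$. As shown there, $c_0=0$ and $\mathcal A=\{0,\frac12\}$, and
$\EE^+=\{\delta_{1/2}\}$, $\EE^-=\{\delta_0\}$. Critical subsolutions are
characterized by $p_-\leqslant w'\leqslant p_+$, where
$p_\pm=\sin2\pi x\pm\eta\sin^22\pi x$. Put $A_*=\frac1{2\pi}-\frac\eta8$. Then
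$\int_0^{1/2}p_-=2A_*=-\int_{1/2}^1p_+$, so $h^\infty(\frac12,0)=-2A_*$. Theorem
\ref{thm1}(iii) gives $\Theta=A-A_*$.

Define $q$ by $q(0)=-A_*$, $q'=p_-$ on $(0,\frac12)$ and $q'=p_+$ on
$(\frac12,1)$. Then $|q|\leqslant A_*$, so $q$ is a subsolution of \eqref{E} when
$A=A_*$. By Theorems \ref{thm1} and \ref{thm2}, equation \eqref{E} is solvable for
all small $\lambda$ if and only if $A\geqslant A_*$, and in that case
$u_\lambda\to A+h^\infty(\frac12,\cdot)$.

\subsection{Example 2: proof of Theorem \ref{thm3}(i)}

In this example and the next one, $\T=\R/2\pi\mathbb Z$, $c_0=0$, and we take
$V=ag$ with $g$ smooth. The equation is then
\[
R_\lambda[u]:=\lambda a(u-g)+H(\cdot,Du)=0 .
\]
This is no restriction. The function $u-g$ solves \eqref{E} with $V=0$ for the
Hamiltonian $H(\cdot,\xi+Dg)$, which has the same critical value, projected Aubry
set, Mather quotient and projected Mather measures.

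We shall build thin channels that accumulate on an arc of static classes. For
$\lambda=\lambda_j$, the $j$th channel prevents $u_\lambda$ from growing along the
arc. For $\lambda=2\lambda_j$, no channel does.

\medskip
{\bf Step 1. A Whitney arc.}
There are a flat torus $N$, a continuous arc $\Gamma\subset N$ from $P$ to $Q$,
and $w\in C^{k+1}(N)$, such that
\[
w\geqslant0,\qquad w(P)=0,\qquad w(Q)=1,\qquad
D^iw=0\ \text{ on }\Gamma\ \text{ for }1\leqslant i\leqslant k+1.
\]
Indeed, Assouad's embedding theorem \cite{As} gives a continuous map
$\gamma:[0,1]\to\R^n$, for some $n$, with
$|t-t'|\leqslant C|\gamma(t)-\gamma(t')|^{k+2}$. By Whitney's extension theorem
\cite{Wh1}, the function $\gamma(t)\mapsto t$ extends to a $C^{k+1}$ function whose
derivatives of orders $1,\dots,k+1$ vanish on the arc. We cut it off, square it,
and view it on a large torus.

The function $W:=|Dw|^2$ is $C^k$, and it vanishes on $\Gamma$ together with its
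derivatives up to order $k$. Consequently, there are smooth functions
$\eta:N\to[0,1]$, equal to $1$ near $\Gamma$, with $\|\eta W\|_{C^k}$ arbitrarily
small. It suffices to mollify, at scale $\eps$, the indicator function of the
$2\eps$-neighborhood of $\Gamma$. Then $|D^i\eta|\leqslant C\eps^{-i}$, while
$|D^iW|=o(\eps^{k-i})$ on $\supp\eta$.

\medskip
{\bf Step 2. The Hamiltonian.}
Let $M=\T\times\T\times N$, with coordinates $(x,y,z)$ and $x\in[-\pi,\pi]$. Put
$a:=\cos x$ and $s:=\sin y$. Fix $\frac\pi2<x_1<x_2<x_3<x_4<\pi$, and choose smooth
functions of $x\in\T$ as follows.
\begin{itemize}
\item $b$ is odd, positive on $(0,x_3)$, and zero on $[x_3,\pi]$.
\item $\rho$ takes values in $[0,1]$, is supported in $(x_2,\pi)$, and equals $1$
on $[x_3,x_4]$.
\item $\alpha\geqslant\max(a,0)$, and $\alpha=0$ for $|x|\geqslant x_1$.
\item $\phi=\tau\phi_0^2$, where $\phi_0$ is even, zero on $[0,x_1]$, positive and
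nondecreasing on $(x_1,\pi]$, and equal to $1$ on $[x_2,\pi]$. The constant
$\tau>0$ is so small that
\[
\theta:=-a\phi-(\phi')^2=\tau\phi_0^2\big(-\cos x-4\tau(\phi_0')^2\big)
\]
is positive for $|x|>x_1$.
\end{itemize}
Let $\theta_0:=\min_{\supp\rho}\theta>0$ and $\lambda_j:=4^{-j}$ for
$j\geqslant1$. Take smooth functions $\chi_j=\chi_j(s)$ with values in $[0,1]$,
supported in $\{|s-\lambda_j|\leqslant\lambda_j/4\}$, with $\chi_j(\lambda_j)=1$.
Their supports are disjoint.

For each $j$ we choose, in this order, a cutoff $\eta_j$ as in Step 1, a smooth
loop $\zeta_j:\T\to\{\eta_j=1\}\subset N$ with $\zeta_j=P$ on $[0,x_3]$ and
$\zeta_j(x_4)=Q$, and a number $\eps_j>0$. The loop exists because $\eta_j=1$ on a
connected open neighborhood of $\Gamma$. Set
$B_j:=\eps_j\big(\partial_x+\zeta_j'(x)\cdot\partial_z\big)$. We make the choices
so that
\begin{equation}\label{small}
\begin{gathered}
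\|\rho\chi_j\eta_jW\|_{C^k}+\|\rho\chi_jB_j\|_{C^k}\leqslant2^{-j},\\
\eta_jW+|\langle Dw,B_j\rangle|\leqslant\theta_0\lambda_j^2/16 .
\end{gathered}
\end{equation}
Finally, let $\delta=\delta(s)$ be smooth, with $\delta(0)=0$ and $\delta(s)>0$ for
$s\ne0$. It will be fixed in Step 5. Define
\begin{gather*}
B:=b\,\partial_x+\rho\sum_j\chi_jB_j,\qquad
m:=\theta s^2+\delta+\alpha w+W-\rho\sum_j\chi_j\eta_jW\geqslant0,\\
H(x,y,z,\xi):=|\xi|^2+\langle\xi,B\rangle-m,\qquad
g:=\frac{b\phi'-2\theta s}{a},
\end{gather*}
where $g:=0$ for $|x|\leqslant x_1$. Then $g$ is smooth, and $H$ is a $C^k$ Tonelli
Hamiltonian by \eqref{small}. Since $\rho\phi'=0$, a direct computation gives
\begin{equation}\label{R1}
R_\lambda[\lambda\phi]=-\theta(\lambda-s)^2-\delta-\alpha w-W
+\rho\sum_j\chi_j\eta_jW\leqslant0 .
\end{equation}
For $f\in C^1(M)$, with $X:=B+2\lambda\phi'\partial_x$, we have
\begin{equation}\label{R2}
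R_\lambda[\lambda\phi+f]
=R_\lambda[\lambda\phi]+\lambda af+\langle Df,X\rangle+|Df|^2 .
\end{equation}

\medskip
{\bf Step 3. Hypotheses (A) and (S).}
We have $H(\cdot,0)\leqslant0$, and both $B$ and $m$ vanish at $(0,0,P)$ and at
$(\pi,0,P)$. So $c_0=0$, and the Dirac masses at these two points belong to $\MM$.
Let $\psi=\psi(x)<0$ satisfy $\psi'=-b$. Since $b\rho\geqslant0$, we have
$H(\cdot,\frac12D\psi)\leqslant-b^2/4$. By Proposition \ref{wkam}(iv),
\[
\mathcal A\subset\{x=0\}\cup\{|x|\geqslant x_3\}.
\]
Thus (A) holds with $\mathcal A_1=\mathcal A\cap\{x=0\}$.

Now take $f=\eps\psi$ in \eqref{R2}. Where $|x|>x_1$, we have
$R_\lambda[\lambda\phi]\leqslant-\theta(\lambda-s)^2-\delta<0$. Where
$|x|\leqslant x_1$, the coefficient of $\eps$ is $\lambda a\psi-b^2$. This is
negative for all small $\lambda$, because $a\psi<0$ for $|x|\leqslant\pi/3$ and
$b\neq0$ for $\pi/3\leqslant|x|\leqslant x_1$. By compactness,
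$R_\lambda[\lambda\phi+\eps\psi]<0$ on $M$ for a small
$\eps=\eps(\lambda)\in(0,1)$. This proves (S). By Lemma \ref{bounds}, the maximal
solutions $u_\lambda$ exist and are equi-Lipschitz.

\medskip
{\bf Step 4. A lower bound for $\lambda=2\lambda_i$.}
On $\supp\chi_j$ we have $|2\lambda_i-s|\geqslant\lambda_j/4$, for all $i$ and $j$.
Take $f=w$ in \eqref{R2}. Since $\lambda aw\leqslant\alpha w$ and $|Dw|^2=W$,
formulas \eqref{small} and \eqref{R1} give
\[
R_\lambda[\lambda\phi+w]\leqslant-\theta(\lambda-s)^2
+\rho\sum_j\chi_j\frac{\theta_0\lambda_j^2}{16}\leqslant0 .
\]
Hence, for large $i$,
\begin{equation}\label{low}
u_{2\lambda_i}(x_4,0,Q)\geqslant w(Q)=1 .
\end{equation}

\medskip
{\bf Step 5. An upper bound for $\lambda=\lambda_j$.}
Let $y_j:=\arcsin\lambda_j$, and consider the curve
\[
c(x):=\big(x,y_j,\zeta_j(x)\big),\qquad 0\leqslant x\leqslant x_4 .
\]
For $x\leqslant x_3$, we have $w=W=0$ at $c(x)$. For $x\geqslant x_3$, we have
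$\alpha=0$ and $\rho=\chi_j=\eta_j=1$ there. So \eqref{R1} gives
$R_\lambda[\lambda\phi]=-\delta(\lambda_j)$ along $c$. Since $b=\phi'=0$ at the
points of $[0,x_4]$ where $\zeta_j'\neq0$, we also have
\[
X\big(c(x)\big)=\sigma_j(x)\,c'(x),\qquad
\sigma_j:=b+2\lambda_j\phi'+\eps_j\rho .
\]
The function $\sigma_j$ vanishes at $0$ and is positive on $(0,x_4]$.

By Proposition \ref{visc}, there are smooth functions $u^\eps$ converging
uniformly to $u_{\lambda_j}$ with $R_\lambda[u^\eps]\leqslant\eps$. By \eqref{R2},
$F:=(u^\eps-\lambda\phi)\circ c$ satisfies
\[
\sigma_jF'+\lambda_j(\cos x)F\leqslant\delta(\lambda_j)+\eps
\quad\text{on }[0,x_4].
\]
At a maximum point of $F$ on $[0,\pi/3]$ we have $\sigma_jF'\geqslant0$. Hence
$F\leqslant2(\delta(\lambda_j)+\eps)/\lambda_j$ on that interval. Gronwall's
inequality on $[\pi/3,x_4]$ then gives
$F(x_4)\leqslant K_j(\delta(\lambda_j)+\eps)$, where $K_j>0$ depends only on
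$\lambda_j$ and $\sigma_j$. In particular, $K_j$ does not depend on $\delta$.

We now choose $\delta$ so that $K_j\delta(\lambda_j)\leqslant1/j$ for all $j$. A
series of bump functions supported away from $0$, with small enough coefficients,
will do. Letting $\eps\to0$, we obtain
$u_{\lambda_j}(x_4,y_j,Q)\leqslant\tau\lambda_j+1/j$. As the $u_\lambda$ are
equi-Lipschitz,
\[
\limsup_{j\to\infty}u_{\lambda_j}(x_4,0,Q)\leqslant0 .
\]
Together with \eqref{low}, this shows that $u_\lambda$ does not converge, even
pointwise.\qed

\begin{rem}\label{flat}
Without strict convexity, no Whitney arc is needed. Take $N=\T$, $P=0$, $Q=\pi$,
$w=\frac12(1-\cos z)$, and set $W:=0$ and $\eta_j:=1$. In $H$, replace $\xi_z^2$ by
$G(\xi_z)$, where $G\geqslant0$ is smooth, convex, superlinear and zero on
$[-1,1]$. Use the $C^j$ norm in the first line of \eqref{small}. The last term of
\eqref{R2} becomes $f_x^2+f_y^2+G(f_z)$, which is nonnegative and vanishes for
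$f=w$. Steps 3--5 are unchanged, and we get a $C^\infty$ counterexample on $\T^3$.
\end{rem}

\subsection{Example 3: proof of Theorem \ref{thm3}(ii)}

On $\T^2$, let
\[
H(x,y,p,q):=p+\frac{p^2}{100}+q^2-m(y),
\]
where $m\geqslant0$ is smooth and vanishes exactly at $y=0$ and $y=\pi$. For
$0<|y|\leqslant1$, put $s:=e^{-1/y^2}$ and $\omega:=1+99\sin^2(1/y)$, and put
$s=0$, $\omega=1$ at $y=0$. We prescribe
\begin{align*}
&m=\omega s^2,\quad a=\cos x+s,\quad g=\sin2x &&\text{for }|y|\leqslant1,\\
&a=1,\quad g=6 &&\text{for }|y-\pi|\leqslant1,
\end{align*}
and extend $a$ and $g$ smoothly to $\T^2$.

The Lagrangian is $25(v_x-1)^2+v_y^2/4+m(y)$. So $c_0=0$, and $\mathcal A$ consists
of the two circles $\mathcal A_1=\{y=\pi\}$ and $\mathcal A_2=\{y=0\}$. Each is a
closed orbit of zero action, so the Mather quotient is finite. We have $a=1$ on
$\mathcal A_1$. The only projected Mather measure on $\mathcal A_2$ is the uniform
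one, and $a$ has zero average for it.

\medskip
{\bf Step 1. Subsolutions.}
Write $\langle\cdot\rangle$ for the average in $x$. For $C\in\{-1,2\}$, let
$\phi(x)$ be a periodic function with $\phi'=(\sin2x-C)\cos x$. Then
$|\phi'|\leqslant3$ and
$\langle\phi\cos x\rangle=-\langle\phi'\sin x\rangle=-\frac14$. Hence
\[
\kappa:=\frac14-\frac{\langle(\phi')^2\rangle}{100}\geqslant0.16,
\]
and there is a periodic function $\phi_2(x)$ with
$\phi_2'=-\kappa-\phi\cos x-(\phi')^2/100$. Let
$v:=C+\lambda\phi+\lambda^2\phi_2$. For $|y|\leqslant1$ and small $\lambda$,
\begin{equation}\label{R3}
\begin{aligned}
R_\lambda[v]&=\lambda s(C-\sin2x)-\kappa\lambda^2-\omega s^2
+O(\lambda^3+\lambda^2s)\\
&\leqslant(C+1)\lambda s-\frac{\lambda^2}8-\frac{\omega s^2}2 .
\end{aligned}
\end{equation}
For $|y-\pi|\leqslant1$, we have $R_\lambda[v]\leqslant-\lambda+O(\lambda^2)$.
Elsewhere $m$ is bounded below by a positive constant and
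$R_\lambda[v]=-m+O(\lambda)$. Taking $C=-1$, we obtain (S).

Now take $C=2$ and $\lambda=\lambda_n':=\exp\big(-(n\pi+\pi/2)^2\big)$. The right
side of \eqref{R3} is negative if $s<\lambda/24$, if $s>6\lambda$, or if
$\omega\geqslant50$. For $\lambda/24\leqslant s\leqslant6\lambda$ we have
$1/|y|=n\pi+\pi/2+O(1/n)$, so $\omega\geqslant50$ when $n$ is large. Thus $v$ is a
subsolution, and
\[
\liminf_{n\to\infty}\,\min u_{\lambda_n'}\geqslant2 .
\]

\medskip
{\bf Step 2. An upper bound.}
Let $\lambda=\lambda_n:=\exp(-n^2\pi^2)$ and $y_n:=1/(n\pi)$. On the circle
$\{y=y_n\}$ we have $s=\lambda$ and $m=\lambda^2$. If $u^\eps$ is a smooth
approximation of $u_\lambda$ with $R_\lambda[u^\eps]\leqslant\eps$, then
$U:=u^\eps(\cdot,y_n)$ satisfies
\[
U'+\lambda(\cos x+\lambda)(U-\sin2x)\leqslant\lambda^2+\eps .
\]
Multiply by $E:=e^{\lambda\sin x}$, average in $x$, and let $\eps\to0$. Since
$E(U'+\lambda U\cos x)=(EU)'$, we get
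\[
\lambda^2\big\langle Eu_\lambda(\cdot,y_n)\big\rangle
\leqslant\lambda\big\langle E(\cos x+\lambda)\sin2x\big\rangle
+\lambda^2\langle E\rangle=\frac54\lambda^2+O(\lambda^3).
\]
Therefore $\limsup_n\min u_{\lambda_n}\leqslant\frac54<2$, and the equi-Lipschitz
family $u_\lambda$ does not converge.\qed

\end{document}
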